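\documentclass{amsart}

\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\BS}{\mathrm{BS}}

\title{Acyclicity and periodic approximation of monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

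\begin{document}

\begin{abstract}
We prove that an embeddable monoid $S$ has the periodic approximation (PA) property if and only if it is measure-theoretically extension-compatible (MEC) and its free $S$-group $\Gamma$ has the PA property. This completes a theorem of Brice\~no, Bustos-Gajardo and Donoso-Echenique. We show that embeddable monoids need not be MEC, and isolate a necessary order-theoretic condition, which we call acyclicity. It holds exactly when all surjective actions on compact metrizable spaces have invertible extensions, and exactly when all probability measure-preserving actions have invertible nonsingular extensions. For amenable $\Gamma$ it is equivalent to MEC. Among embeddable monoids, MEC is preserved by amalgams and HNN extensions over left reversible submonoids. As applications, we determine which Artin monoids are MEC, and which right-angled Artin and Baumslag--Solitar monoids have the PA property.
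\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A basic way to understand an invariant measure is to approximate it by measures carried by finite orbits. A countable group has the \emph{PA property} if this can be done on each of its full shifts over a finite alphabet, and the \emph{EPA property} if single orbits suffice. Finitely generated free groups have the first property \cite{bowen}, and infinite residually finite amenable groups have the second \cite{ren}. The PA property is equivalent to Kechris's property MD \cite{kechris}. Fournier-Facio and Willett \cite{ffw} recently established it for many further groups, including right-angled Artin groups on chordal graphs.

Brice\~no, Bustos-Gajardo and Donoso-Echenique \cite{bbd} carried these notions over to monoids. They call an embeddable monoid $S$ \emph{measure-theoretically extension-compatible (MEC)} if each of its probability measure-preserving (p.m.p.) actions has an invertible p.m.p. extension. Their first main theorem says that the PA property implies MEC, and that the converse holds provided the free $S$-group $\Gamma$ has the PA property. They show that left reversible bicancellative monoids and finitely generated free monoids are MEC. They leave open whether $S$ can have the PA property when $\Gamma$ does not, and point to the Baumslag--Solitar monoid $\BS(2,3)^+$ in this connection \cite[end of \S3.3]{bbd}. Our first result rules this out and removes the hypothesis on $\Gamma$.

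\begin{restatable}{thm}{thmA}\label{thm:A}
An embeddable monoid $S$ has the PA (resp.\ EPA) property if and only if $S$ is MEC and its free $S$-group has the PA (resp.\ EPA) property.
\end{restatable}

The part of the problem that is specific to monoids is therefore to decide which ones are MEC. We show that there is an obstruction, visible in the preorder on $\Gamma$ given by $h\le g$ if $h\in Sg$. We say that $S$ is \emph{acyclic} if any two connected upward-closed subsets of $\Gamma$ have connected or empty intersection (see \S\ref{sec:acyclic}).

\begin{restatable}{thm}{thmB}\label{thm:B}
Let $S$ be an embeddable monoid with free $S$-group $\Gamma$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is acyclic.
\item[(ii)] Every surjective continuous action of $S$ on a compact metrizable space has a topological $\Gamma$-extension.
\item[(iii)] Every p.m.p. action of $S$ has a nonsingular $\Gamma$-extension.
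\end{enumerate}
Every MEC monoid is acyclic. If $\Gamma$ is amenable, then $S$ is MEC if and only if it is acyclic, and $S$ has the PA property if and only if it is acyclic and $\Gamma$ is residually finite.
\end{restatable}

For instance, $\F_2^+\times\F_2^+$ is not MEC. Theorem~\ref{thm:B} has several antecedents. Chen \cite{chen} proved that all diagrams over a finite poset can be amalgamated precisely when its upward-closed subsets are simply connected. Acyclicity is modelled on that condition, and our obstruction is a dynamical version of his examples. The gluing of marginals goes back to Vorob'ev \cite{vorobev}. Bakonyi and Timotin \cite{bt} combined chordality with amenability to extend positive definite functions.

For non-amenable groups, we obtain invariant extensions from Bass--Serre trees.

\begin{restatable}{thm}{thmC}\label{thm:C}
Let $S$ be an embeddable monoid. If $S$ is an amalgam of two MEC monoids, or an HNN extension of a MEC monoid, over a left reversible submonoid, then $S$ is MEC.
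\end{restatable}

Together with known results for groups, these theorems give complete answers for several classical families.

\begin{restatable}{thm}{thmD}\label{thm:D}
For Artin and Baumslag--Solitar monoids we have the following.
\begin{enumerate}
\item An Artin monoid is MEC if and only if its defining graph is chordal and every clique of this graph is spherical.
\item For a right-angled Artin monoid, each of MEC, PA and EPA is equivalent to chordality of the defining graph.
\item For all $m,n\ge1$, the monoid $\BS(m,n)^+$ is MEC. Each of PA and EPA holds for it if and only if $m=1$, $n=1$ or $m=n$.
\end{enumerate}
\end{restatable}

One implication remains open: we do not know whether every acyclic monoid is MEC (see Remark~\ref{rem:open}).

After fixing notation in \S\ref{sec1}, we prove Theorem~\ref{thm:A} in \S\ref{sec2}. In \S\ref{sec3} we introduce acyclicity and prove Theorem~\ref{thm:B}. Theorems~\ref{thm:C} and~\ref{thm:D} occupy \S\ref{sec4}.

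\section{Preliminaries}\label{sec1}

\subsection{Monoids and their groups}

All monoids are countable. The \textbf{free $S$-group} of a monoid $S$ is the group $\Gamma$ with the same presentation as $S$. Every morphism from $S$ to a group factors uniquely through $\Gamma$. We call $S$ \textbf{embeddable} if $S\to\Gamma$ is injective. Unless stated otherwise, $S$ is embeddable and is regarded as a submonoid of $\Gamma$.

A monoid $R$ is \textbf{left reversible} if any two principal right ideals $sR$ and $tR$ meet. If such an $R$ generates a group $\Lambda$, then $\Lambda=RR^{-1}$, since a relation $su=tv$ rewrites $s^{-1}t$ as $uv^{-1}$.

\subsection{Actions and invertible extensions}

An action $S\acts X$ is \textbf{surjective} if each $s\in S$ maps $X$ onto $X$. A \textbf{$\Gamma$-extension} consists of an action $\Gamma\acts Y$ and an $S$-equivariant map $\tau\colon Y\to X$. It is \textbf{topological} if the actions are continuous and $\tau$ is a continuous surjection.

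For a p.m.p. action $S\acts(X,\mu)$ on a standard probability space, we instead ask that $Y$ carry a probability measure $\lambda$, that the action and $\tau$ be Borel, and that $\tau_*\lambda=\mu$. Here one may pass to invariant conull sets. The extension is \textbf{p.m.p.} if $\Gamma$ preserves $\lambda$, and \textbf{nonsingular} if $\Gamma$ preserves its null sets. The monoid $S$ is \textbf{MEC} if every p.m.p. action has a p.m.p. $\Gamma$-extension. Allowing other groups generated by $S$, as in \cite{bbd}, gives the same notion, because they are quotients of $\Gamma$.

Every p.m.p. action is conjugate to a continuous action on a compact metrizable space \cite[\S3.2]{bbd}. We always work with such a model of the $S$-action. The space of \textbf{full orbits} is
\[
X_\Gamma=\{(x_g)_{g\in\Gamma}\in X^\Gamma : x_{sg}=s\cdot x_g\text{ for all }s\in S,\ g\in\Gamma\}.
\]
It is compact, $\Gamma$ acts on it by $h\cdot(x_g)_g=(x_{gh})_g$, and the projection $\pi\colon X_\Gamma\to X$ to the coordinate $1$ is $S$-equivariant. Any $\Gamma$-extension maps equivariantly to $X_\Gamma$ by
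\begin{equation}\label{eq:orbit}
y\longmapsto(\tau(g\cdot y))_{g\in\Gamma}.
\end{equation}
A \textbf{lift} of $\mu$ is a Borel probability measure on $X_\Gamma$ under which every coordinate has law $\mu$. By \eqref{eq:orbit}, a p.m.p. $\Gamma$-extension exists if and only if some lift is $\Gamma$-invariant.

\subsection{Periodic approximation}

For a finite alphabet $\A$, the shift on $\A^S$ is $(s\cdot x)(t)=x(ts)$. We write $M_S(\A^S)$ for its invariant Borel probability measures, with the weak-* topology. The finitely supported ones are called \textbf{periodic}. The monoid has the \textbf{PA} (resp.\ \textbf{EPA}) \textbf{property} if, for each $\A$, the periodic (resp.\ ergodic periodic) measures are dense in $M_S(\A^S)$. We use the following known results.

\begin{theorem}[{\cite[\S3.3]{bbd}}]\label{thm:bbd}
An embeddable monoid with the PA property is MEC. A MEC monoid whose free $S$-group has the PA (resp.\ EPA) property has that property too.
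\end{theorem}

\begin{theorem}\label{thm:groups}
Let $G$ be a countable group.
\begin{enumerate}
\item[(a)] If $G$ has the PA property, it is residually finite \cite[\S2.3]{bbd}.
\item[(b)] If $G$ is amenable and residually finite, it has the PA property. If it is also infinite, it has the EPA property \cite{ren}.
\item[(c)] If $G$ is a right-angled Artin group on a finite chordal graph, or a finitely generated one-relator group with non-trivial center, then $G$ has property MD, that is, the PA property \cite[Theorems~1.2 and~1.3]{ffw}.
\end{enumerate}
\end{theorem}

\section{Periodic approximation and the free \texorpdfstring{$S$}{S}-group}\label{sec2}

\subsection{Recoding measures on the group}

Restricting a measure on $\A^\Gamma$ to the coordinates in $S$ usually loses information. We show that a larger alphabet retains any prescribed finite marginal, in a way that survives approximation. The device is the usual higher block code, which also appears in \cite[\S4.2]{bbd}.

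\begin{lemma}\label{lem:code}
Let $\nu\in M_\Gamma(\A^\Gamma)$ and let $F\subseteq\Gamma$ be finite. There are a finite alphabet $\B$ and $\mu\in M_S(\B^S)$ with the following property. Suppose that $\mu_n\to\mu$ in $M_S(\B^S)$ and that $\tau_n\colon(Y_n,\lambda_n)\to(\B^S,\mu_n)$ are p.m.p. $\Gamma$-extensions. Then there are $\Gamma$-equivariant Borel maps $\Psi_n\colon Y_n\to\A^\Gamma$ such that the $F$-marginal of $(\Psi_n)_*\lambda_n$ converges to that of $\nu$.
\end{lemma}

\begin{proof}
Since $S$ generates $\Gamma$, we may enlarge $F$ so that it contains $1$ and is connected by the edges $\{g,gs\}$ with $g,gs\in F$ and $s\in S$. Put $\B=\A^F$. The map $\Phi\colon\A^\Gamma\to\B^S$ given by $\Phi(x)(s)=(s\cdot x)|_F$ is $S$-equivariant, so $\mu=\Phi_*\nu$ is invariant.

For $z\in\B^S$ and $g\in F$, write $b_g(z)=z(1)(g)$. Then $b_g(\Phi(x))=x(g)$. Hence $(b_g)_{g\in F}$ has, under $\mu$, the $F$-marginal of $\nu$ as its law. Also, for each edge $\{g,gs\}$, the clopen set
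\[
D_{g,s}=\{z\in\B^S: b_g(s\cdot z)\ne b_{gs}(z)\}
\]
is $\mu$-null.

Define $\Psi_n(y)(g)=b_1(\tau_n(g\cdot y))$ for $g\in\Gamma$. This map is $\Gamma$-equivariant. For $g\in F$, set $c_g^n(y)=b_g(\tau_n(g^{-1}\cdot y))$. If $z=\tau_n((gs)^{-1}\cdot y)$, then $c^n_g(y)=b_g(s\cdot z)$ and $c^n_{gs}(y)=b_{gs}(z)$. By invariance of $\lambda_n$,
\[
\lambda_n(c^n_g\ne c^n_{gs})=\mu_n(D_{g,s})\longrightarrow0.
\]
Summing along a path in $F$ gives $\lambda_n(c^n_g\ne c^n_1)\to0$ for every $g\in F$. Replacing $y$ by $g\cdot y$, we get
\[
\lambda_n\{y: b_g(\tau_n(y))\ne\Psi_n(y)(g)\}\longrightarrow0.
\]
The law of $(b_g)_{g\in F}$ under $\mu_n$ tends to its law under $\mu$, and the lemma follows.
\end{proof}

\thmA*

\begin{proof}
By Theorem~\ref{thm:bbd}, it is enough to pass the PA (resp.\ EPA) property from $S$ to $\Gamma$. Given $\nu$ and $F$, take $\mu$ from Lemma~\ref{lem:code}. Choose periodic (resp.\ ergodic periodic) measures $\mu_n\to\mu$, with finite supports $Y_n$.

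For $s\in S$, the support of $s_*\mu_n=\mu_n$ is $sY_n$, so $s$ is a measure-preserving permutation of $Y_n$. By the universal property, the action on $Y_n$ extends to a measure-preserving action of $\Gamma$. This action is transitive if $\mu_n$ is ergodic. The inclusion $Y_n\subseteq\B^S$ is thus a p.m.p. $\Gamma$-extension. The measures $(\Psi_n)_*\mu_n$ given by the lemma are periodic (resp.\ ergodic periodic), and their $F$-marginals tend to that of $\nu$. Since $F$ was arbitrary, we are done.
\end{proof}

Lemma~\ref{lem:code} also shows that no proper quotient can take the place of $\Gamma$. For free monoids this is proved in \cite[\S4.3]{bbd}, where the measure can moreover be taken to be Markov.

\begin{corollary}
Let $G$ be a proper quotient of $\Gamma$ in which $S$ embeds. For some finite alphabet $\B$, some fully supported measure in $M_S(\B^S)$ is not the restriction of a measure in $M_G(\B^G)$.
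\end{corollary}

\begin{proof}
Pick $w\ne1$ in the kernel of $\Gamma\to G$. Apply Lemma~\ref{lem:code} to $F=\{1,w\}$ and the uniform Bernoulli measure $\nu$ on $\{0,1\}^\Gamma$. Let $\mu_n=(1-\frac1n)\mu+\frac1n\beta$, where $\beta$ is the uniform Bernoulli measure on $\B^S$. If every $\mu_n$ extended to $\B^G$, then $w$ would act trivially on these extensions, so $\Psi_n(y)(w)=\Psi_n(y)(1)$ for all $y$. This contradicts $\nu\{x:x(w)=x(1)\}=1/2$.
\end{proof}

\subsection{Ergodic approximation}

The next observation is an elementary case of the known comparison between MD and its ergodic variants (see \cite{kechris,td}). We include a direct argument.

\begin{lemma}\label{lem:epa}
If $S$ has the PA property and there is a surjective morphism $\ell\colon\Gamma\to\Z$, then $S$ has the EPA property.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A}, it suffices to approximate a periodic $\nu\in M_\Gamma(\A^\Gamma)$ by ergodic periodic measures. Write $\nu=\sum_ip_i\nu_i$, with $p_i>0$ and $\nu_i$ uniform on a finite orbit $\Gamma x_i$. Let $Q$ be a finite quotient through which $\Gamma$ acts on these orbits. For $N$ coprime to $|Q|$, the map $\Gamma\to Q\times\Z/N\Z$ is onto. Split $\Z/N\Z$ into intervals $I_i$ with $|I_i|/N\to p_i$, and put $x(g)=x_i(g)$ when $\ell(g)\in I_i$ modulo $N$.

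The point $x$ has a finite orbit. The uniform measure on it is the law of $h\cdot x$, where the image of $h$ is uniform in $Q\times\Z/N\Z$. For fixed finite $F\ni1$, the event that $\ell(Fh)\subseteq I_i$ modulo $N$ has probability $p_i+o(1)$ and is independent of the image of $h$ in $Q$. On this event $(h\cdot x)|_F=(h\cdot x_i)|_F$. So these measures tend to $\nu$ as $N\to\infty$.
\end{proof}

\section{Acyclic monoids and invertible extensions}\label{sec3}

\subsection{Acyclicity}\label{sec:acyclic}

For $g,h\in\Gamma$, write $h\le g$ if $h\in Sg$. In a full orbit, $x_g$ then determines $x_h$. Put $\up h=\{g:h\le g\}=S^{-1}h$. An \textbf{up-set} is a set $U\subseteq\Gamma$ with $\up h\subseteq U$ for all $h\in U$. A set is \textbf{connected} if any two of its points are joined by a finite sequence in the set whose consecutive terms are comparable. In particular, $\varnothing$ and the sets $\up h$ are connected. An up-set is disconnected exactly when it is a disjoint union of two non-empty up-sets.

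\begin{definition}
An embeddable monoid $S$ is \textbf{acyclic} if $U\cap V$ is connected for all connected up-sets $U,V\subseteq\Gamma$.
\end{definition}

A graph is \textbf{chordal} if it has no induced cycle of length at least $4$. By Dirac's theorem \cite{dirac}, a non-empty finite chordal graph has a \textbf{simplicial} vertex, meaning one whose neighbors form a clique.

\begin{lemma}\label{lem:helly}
Let $S$ be acyclic and let $F\subseteq\Gamma$ be finite and non-empty. Join distinct $g,h\in F$ when $\up g\cap\up h\ne\varnothing$, and put $U(F)=\bigcap_{g\in F}\up g$. Then:
\begin{enumerate}
\item[(a)] $U(F)$ is connected;
\item[(b)] if $F$ is a clique, then $U(F)\ne\varnothing$;
\item[(c)] the graph on $F$ is chordal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition by induction.

For (b), we show that pairwise intersecting non-empty connected up-sets $U_1,\dots,U_n$ have a common point. Let $n=3$. The up-set $U_1\cup U_2$ is connected, hence so is
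\[
(U_1\cup U_2)\cap U_3=(U_1\cap U_3)\cup(U_2\cap U_3).
\]
The two non-empty up-sets on the right must therefore meet. For $n>3$, apply induction to the connected up-sets $U_i\cap U_n$, $i<n$, which intersect pairwise by the case $n=3$.

For (c), suppose that $g_1,\dots,g_n$ is an induced cycle with $n\ge4$. The up-set $\bigcup_{i\ge2}\up g_i$ is connected. Its intersection with $\up g_1$ is the disjoint union of the non-empty up-sets $\up g_1\cap\up g_2$ and $\up g_1\cap\up g_n$, contradicting acyclicity.
\end{proof}

Since $\up(s^{-1})=(sS)^{-1}$ for $s\in S$, we obtain a test that can be carried out inside $S$.

\begin{corollary}\label{cor:ideals}
In an acyclic monoid, every finite family of principal right ideals has a chordal intersection graph. If its members intersect pairwise, they have a common element.
\end{corollary}

\subsection{An action without full orbits}

\begin{proposition}\label{prop:obstruction}
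If $S$ is not acyclic, then it has a surjective continuous action on a compact metrizable space $X$ that preserves a fully supported probability measure and satisfies $X_\Gamma=\varnothing$.
\end{proposition}

\begin{proof}
Take connected up-sets $U,V$ with $U\cap V=Z_0\sqcup Z_1$, where $Z_0$ and $Z_1$ are non-empty up-sets. Put $W=U\cup V$ and let $\chi\colon W\to\Z/2\Z$ be the indicator of $Z_1$. For $h\le g$ in $W$, define
\[
c(h,g)=\begin{cases}0&\text{if }h\in U,\\ \chi(h)+\chi(g)&\text{if }h\in V.\end{cases}
\]
The formulas agree when $h\in U\cap V$, because $h$ and $g$ then lie in the same $Z_i$. A chain $h\le g\le k$ in $W$ lies entirely in $U$ or entirely in $V$, so
\begin{equation}\label{eq:cocycle}
c(h,k)=c(h,g)+c(g,k).
\end{equation}

Let $X=(\Z/2\Z)^W$. For $s\in S$ and $h\in W$ we have $h\le s^{-1}h$, so we may set
\[
(s\cdot x)(h)=x(s^{-1}h)+c(h,s^{-1}h).
\]
The identity acts trivially, and \eqref{eq:cocycle} gives
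\begin{align*}
(s\cdot(t\cdot x))(h)&=x(t^{-1}s^{-1}h)+c(s^{-1}h,t^{-1}s^{-1}h)+c(h,s^{-1}h)\\
&=((st)\cdot x)(h).
\end{align*}
This is therefore a continuous action. Since $h\mapsto s^{-1}h$ is injective, each $s$ is surjective and preserves the uniform product measure.

Suppose that $(x_g)_{g\in\Gamma}$ is a full orbit, and put $y(g)=x_g(g)$ for $g\in W$. If $h=sg\in W$ with $s\in S$, then
\[
y(h)=(s\cdot x_g)(h)=y(g)+c(h,g).
\]
By connectedness, $y$ is constant on $U$ and $y+\chi$ is constant on $V$. Hence $\chi$ is constant on $U\cap V$, a contradiction.
\end{proof}

\subsection{Constructing extensions}

\begin{proposition}\label{prop:lift}
Let $S$ be acyclic and let $S\acts X$ be a continuous action on a non-empty compact metrizable space.
\begin{enumerate}
\item[(a)] Every $S$-invariant Borel probability measure $\mu$ on $X$ has a lift.
\item[(b)] If the action is surjective, then $\pi\colon X_\Gamma\to X$ is onto.
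\end{enumerate}
\end{proposition}

\begin{proof}
Call a finite set $B\subseteq\Gamma$ \textbf{bounded} if $U(B)\ne\varnothing$. The empty set also counts as bounded, with $X^\varnothing$ a single point. For $g\in U(B)$, define
\[
p_{B,g}\colon X\to X^B,\qquad p_{B,g}(x)=\big((bg^{-1})\cdot x\big)_{b\in B}.
\]
If $g$ and $sg$ both lie in $U(B)$, with $s\in S$, then $p_{B,g}=p_{B,sg}\circ s$. Since $U(B)$ is connected, the measure $\mu_B=(p_{B,g})_*\mu$ in case (a), and the compact set $X_B=p_{B,g}(X)$ in case (b), do not depend on $g$. It follows that, for $B'\subseteq B$, restriction sends $\mu_B$ to $\mu_{B'}$ and maps $X_B$ onto $X_{B'}$.

Both parts use the following decomposition. Given a finite non-empty $F\subseteq\Gamma$, let $v$ be a simplicial vertex of the graph in Lemma~\ref{lem:helly}, and let $N$ consist of $v$ and its neighbors. Then $N$ is bounded by Lemma~\ref{lem:helly}(b). Every bounded subset of $F$ is contained in $N$ or in $F\setminus\{v\}$.

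(a) We claim that there is a probability measure $\nu_F$ on $X^F$ with marginal $\mu_B$ on every bounded $B\subseteq F$. By induction on $|F|$, we have $\nu_{F\setminus\{v\}}$. This measure and $\mu_N$ have the same marginal on the bounded set $N\setminus\{v\}$. Their relatively independent joining over that marginal is the required $\nu_F$.

Extend each $\nu_F$ arbitrarily to $X^\Gamma$, and take a weak-* limit point $\nu$ along an exhaustion of $\Gamma$. Then $\nu$ has marginal $\mu_B$ on every bounded $B$. Taking $B=\{g\}$ shows that $x_g$ has law $\mu$. Taking $B=\{g,sg\}$ shows that $x_{sg}=s\cdot x_g$ almost surely. Thus $\nu$ is a lift.

(b) Let $Y_F$ be the compact set of all $y\in X^F$ with $y|_B\in X_B$ for every bounded $B\subseteq F$. We claim that $Y_F$ maps onto each such $X_B$. Indeed, $Y_F$ is the fiber product of $Y_{F\setminus\{v\}}$ and $X_N$ over $X_{N\setminus\{v\}}$. By induction, both factors map onto the base. Hence $Y_F$ maps onto both factors, which proves the claim.

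Given $x\in X$, the sets $\{y\in X^\Gamma:y_1=x,\ y|_F\in Y_F\}$, for finite $F\ni1$, are therefore non-empty. They are compact and decrease as $F$ grows. A point in their intersection is a full orbit projecting to $x$.
\end{proof}

\thmB*

\begin{proof}
Assume (i). Proposition~\ref{prop:lift}(b) gives (ii). For a p.m.p. action $S\acts(X,\mu)$, the set $L$ of lifts of $\mu$ is compact, convex and $\Gamma$-invariant. It is non-empty by Proposition~\ref{prop:lift}(a). Take $\nu\in L$ and positive weights $(w_g)_{g\in\Gamma}$ with sum $1$. Then $\sum_gw_g\,g_*\nu$ is a lift whose null sets are preserved by $\Gamma$, which gives (iii). If $\Gamma$ is amenable, its continuous affine action on $L$ has a fixed point, so $S$ is MEC.

If (i) fails, the action of Proposition~\ref{prop:obstruction} has no non-empty $\Gamma$-extension of any kind, by \eqref{eq:orbit}. So (ii), (iii) and MEC all fail.

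The assertion about the PA property now follows from Theorem~\ref{thm:A} and Theorem~\ref{thm:groups}(a),(b).
\end{proof}

\begin{corollary}\label{cor:product}
If neither of two embeddable monoids $S,T$ is left reversible, then $S\times T$ is not acyclic. In particular, it is not MEC and does not have the PA property.
\end{corollary}

\begin{proof}
Choose $s,s'\in S$ and $t,t'\in T$ with $sS\cap s'S=\varnothing$ and $tT\cap t'T=\varnothing$. The right ideals generated by $(s,1)$, $(1,t)$, $(s',1)$ and $(1,t')$ form an induced $4$-cycle. Apply Corollary~\ref{cor:ideals}.
\end{proof}

\begin{example}\label{ex:solvable}
Let $T=\BS(1,2)^+=\langle a,b\mid ab=b^2a\rangle^+$ act on $\Z$ by $a\cdot k=2k$ and $b\cdot k=k+1$. Elements of $aT$ take even values and elements of $baT$ take odd values, so $T$ is not left reversible. Hence $S=T\times T$ is not MEC. Its free $S$-group $\BS(1,2)^2$ is solvable and residually finite, so it has the EPA property. Thus MEC cannot be dropped from Theorem~\ref{thm:A}.
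\end{example}

\begin{remark}
The preprint \cite[Corollary~3.7]{bbd0} states that every surjective continuous action of an embeddable monoid extends to the free $S$-group. By Corollary~\ref{cor:product} and Proposition~\ref{prop:obstruction}, this fails for $\F_2^+\times\F_2^+$. Theorem~\ref{thm:B} gives the exact range of validity for compact metrizable spaces. The results of \cite{bbd} used here do not depend on that statement.
\end{remark}

\begin{remark}\label{rem:open}
We have not been able to decide whether acyclicity implies MEC for every monoid. For an acyclic monoid the set $L$ of lifts is always non-empty, so the only missing point is whether it contains a $\Gamma$-invariant measure. The answer is positive when $\Gamma$ is amenable and, as we show next, for all Artin monoids.
\end{remark}

\section{Applications and examples}\label{sec4}

\subsection{Amalgams and HNN extensions}

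Given embeddings of $R$ into $S_1$ and $S_2$, the \textbf{amalgam} $S_1*_RS_2$ is their pushout in the category of monoids. Given embeddings $\alpha,\beta\colon R\to S_1$, the \textbf{HNN extension} is
\[
\langle S_1,t\mid t\alpha(r)=\beta(r)t\text{ for }r\in R\rangle^+.
\]

Left reversible embeddable monoids are known to be MEC \cite[\S4.1]{bbd}. What allows us to glue along them is that their lifts are unique.

\begin{lemma}\label{lem:unique}
For a p.m.p. action of a left reversible embeddable monoid $R$, the measure has exactly one lift. In particular, this lift is invariant.
\end{lemma}

\begin{proof}
Let $\Lambda=RR^{-1}$ be the free $R$-group. Given $g,h\in\Lambda$, write $gh^{-1}=st^{-1}$ with $s,t\in R$. Then $s^{-1}g=t^{-1}h$ lies above both $g$ and $h$. So all up-sets are connected and all finite sets are bounded. Thus $R$ is acyclic and a lift exists. Any lift has marginal $\mu_B$ on every finite $B$, in the notation of Proposition~\ref{prop:lift}, so it is unique. Since translates of lifts are lifts, it is invariant.
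\end{proof}

We recall the standard Markov gluing along a tree. Let $\mathcal T$ be a countable tree whose vertices $v$ carry sets $B_v\subseteq\Gamma$ and probability measures $\nu_v$ on $X^{B_v}$. Assume that
\begin{enumerate}
\item[(T1)] for each $g\in\Gamma$, the vertices $v$ with $g\in B_v$ form a non-empty subtree;
\item[(T2)] for adjacent $v,w$, the measures $\nu_v$ and $\nu_w$ have the same marginal on $B_v\cap B_w$.
\end{enumerate}
Choose a root and sample its coordinates from its measure. Moving outwards, sample the coordinates of a vertex $w$ with parent $v$ from $\nu_w$ conditioned on the values on $B_v\cap B_w$, using fresh randomness. By (T1), no other coordinate of $B_w$ has been sampled before. By (T2), the resulting measure $\nu$ on $X^\Gamma$ has marginals $\nu_v$.

The measure $\nu$ does not depend on the root. Indeed, for adjacent roots $v$ and $w$, both procedures amount to sampling the coordinates in $B_v\cap B_w$ and then the two sides of the edge independently. Consequently, if $\Gamma$ acts on $\mathcal T$ compatibly with right translation of the pairs $(B_v,\nu_v)$, then $\nu$ is $\Gamma$-invariant.

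\thmC*

\begin{proof}
Let $\Lambda$ and $\Gamma_i$ be the free $R$-group and the free $S_i$-groups. Since $\Lambda=RR^{-1}$, each embedding $R\to S_i$ extends to an embedding $\Lambda\to\Gamma_i$. Comparing presentations, $\Gamma$ is the corresponding amalgam or HNN extension of groups. We use its Bass--Serre tree \cite{serre}, written with right cosets.

Let $S\acts(X,\mu)$ be a p.m.p. action. For each $i$, choose a $\Gamma_i$-invariant lift $\nu_i$ on $X^{\Gamma_i}$ for the restricted action of $S_i$. Transport it to $X^{\Gamma_ig}$ along $h\mapsto hg$. By invariance, the result depends only on the coset.

Suppose first that $S=S_1*_RS_2$. The vertices of the tree are the cosets $\Gamma_1g$ and $\Gamma_2g$, which we take as the sets $B_v$. Each $g$ belongs to the sets of exactly two vertices, and these are adjacent, so (T1) holds. We have $\Gamma_1\cap\Gamma_2=\Lambda$. The marginals of $\nu_1$ and $\nu_2$ on $\Lambda$ are both lifts for the action of $R$, so (T2) follows from Lemma~\ref{lem:unique}. The glued measure is $\Gamma$-invariant, its coordinates have law $\mu$, and $x_{sg}=s\cdot x_g$ almost surely for $s\in S_1\cup S_2$. These elements generate $S$, so we have an invariant lift.

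Now let $S$ be an HNN extension. The vertices of the tree are the cosets $\Gamma_1g$, and the edge $\alpha(\Lambda)g$ joins $\Gamma_1g$ to $\Gamma_1tg$. Subdivide each edge, and give the midpoint of $\alpha(\Lambda)g$ the set $Eg$, where
\[
E=\alpha(\Lambda)\sqcup t\alpha(\Lambda)=\alpha(\Lambda)\sqcup\beta(\Lambda)t.
\]
The sets containing $g$ are $Eg$, $\Gamma_1g$ and $Et^{-1}g$. They lie along a path, so (T1) holds.

Define $\nu_E$ by sampling $(x_{\alpha(\lambda)})_{\lambda\in\Lambda}$ from the marginal of $\nu_1$ and setting $x_{t\alpha(\lambda)}=t\cdot x_{\alpha(\lambda)}$. This measure is invariant under right translation by $\alpha(\Lambda)$, so it can be transported to each $Eg$. It agrees with $\nu_1$ on $E\cap\Gamma_1=\alpha(\Lambda)$. On $E\cap\Gamma_1t=\beta(\Lambda)t$, the variables $z_\lambda=x_{\beta(\lambda)t}=t\cdot x_{\alpha(\lambda)}$ have law $\mu$ and satisfy
\[
z_{r\lambda}=t\alpha(r)\cdot x_{\alpha(\lambda)}=\beta(r)\cdot z_\lambda\qquad(r\in R).
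\]
Their joint law is thus a lift for the action of $R$ through $\beta$. The same is true of the marginal on $\beta(\Lambda)t$ of the measure attached to $\Gamma_1t$. Lemma~\ref{lem:unique} now gives (T2). The glued measure is invariant and satisfies $x_{sg}=s\cdot x_g$ almost surely for $s\in S_1\cup\{t\}$. It is again an invariant lift.
\end{proof}

\subsection{Artin and Baumslag--Solitar monoids}

Consider a finite simple graph with vertex set $V$ whose edges $\{a,b\}$ carry integer labels $m_{ab}\ge2$. Its \textbf{Artin monoid} $A_V^+$ is generated by $V$, with one relation $aba\cdots=bab\cdots$ for each edge, both sides having length $m_{ab}$. It is \textbf{right-angled} if all labels equal $2$. A subset $C\subseteq V$ is \textbf{spherical} if the Coxeter group obtained from $A_C^+$ by adding the relations $a^2=1$ is finite.

Artin monoids are embeddable \cite{paris}. The ideals $aA_V^+$, $a\in C$, have a common element if and only if $C$ is spherical, and in that case $A_C^+$ is left reversible \cite{bs}. For every $C\subseteq V$ the map $A_C^+\to A_V^+$ is injective, since applying a relation does not change the set of letters in a word.

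For $m,n\ge1$, the monoid $\BS(m,n)^+=\langle a,b\mid ab^m=b^na\rangle^+$ embeds in the group $\BS(m,n)$ \cite{adian}. This group is residually finite if and only if $m=1$, $n=1$ or $m=n$ \cite{meskin}.

\thmD*

\begin{proof}
(1) If $A_V^+$ is MEC, it is acyclic. The intersection graph of the ideals $aA_V^+$, $a\in V$, is the defining graph. By Corollary~\ref{cor:ideals}, this graph is chordal and its cliques are spherical.

For the converse we induct on $|V|$, the empty case being trivial. Let $v$ be a simplicial vertex, and let $N$ be the clique formed by $v$ and its neighbors. The presentations give
\[
A_V^+=A^+_{V\setminus\{v\}}*_{A^+_{N\setminus\{v\}}}A_N^+.
\]
The first factor is MEC by induction. The second factor and the amalgamated submonoid are left reversible, so Lemma~\ref{lem:unique} and Theorem~\ref{thm:C} show that $A_V^+$ is MEC.

(2) In the right-angled case all cliques are spherical, so MEC is equivalent to chordality by (1). If the graph is chordal, Theorem~\ref{thm:groups}(c) and Theorem~\ref{thm:A} give the PA property. If $V\neq\varnothing$, sending all generators to $1\in\Z$ and applying Lemma~\ref{lem:epa} gives EPA. Conversely, EPA implies PA, which implies MEC. (As usual, the defining graph in (2) is understood to be non-empty.)

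(3) The monoid $\BS(m,n)^+$ is an HNN extension of $\langle b\rangle^+\simeq\N$ over $\N$, so it is MEC by Theorem~\ref{thm:C}. By Theorem~\ref{thm:A}, it has the PA property exactly when $\BS(m,n)$ does. By Theorem~\ref{thm:groups}(a), this forces $m=1$, $n=1$ or $m=n$. In the first two cases the group is solvable and residually finite, so Theorem~\ref{thm:groups}(b) applies. In the last case $b^m$ is central, so Theorem~\ref{thm:groups}(c) applies. Finally, the exponent sum of $a$ maps the group onto $\Z$, so PA and EPA are equivalent by Lemma~\ref{lem:epa}.
\end{proof}

\begin{remark}
The monoid $\BS(2,3)^+$ is MEC but does not have the PA property. With Example~\ref{ex:solvable}, this shows that neither of the two conditions in Theorem~\ref{thm:A} implies the other.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adian} S.~I. Adian. Defining relations and algorithmic problems for groups and semigroups. \emph{Proc. Steklov Inst. Math.}, 85, 1966.

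\bibitem{bt} M.~Bakonyi and D.~Timotin. Extensions of positive definite functions on amenable groups. \emph{Canad. Math. Bull.}, 54:3--11, 2011.

\bibitem{bowen} L.~Bowen. Periodicity and circle packings of the hyperbolic plane. \emph{Geom. Dedicata}, 102:213--236, 2003.

\bibitem{bbd} R.~Brice\~no, \'A.~Bustos-Gajardo, and M.~Donoso-Echenique. Extensibility and denseness of periodic monoid actions. arXiv:2502.00312.

\bibitem{bbd0} R.~Brice\~no, \'A.~Bustos-Gajardo, and M.~Donoso-Echenique. Natural extensions of embeddable semigroup actions. arXiv:2501.05536.

\bibitem{bs} E.~Brieskorn and K.~Saito. Artin-Gruppen und Coxeter-Gruppen. \emph{Invent. Math.}, 17:245--271, 1972.

\bibitem{chen} R.~Chen. Amalgamable diagram shapes. arXiv:1606.06777.

\bibitem{dirac} G.~A. Dirac. On rigid circuit graphs. \emph{Abh. Math. Sem. Univ. Hamburg}, 25:71--76, 1961.

\bibitem{ffw} F.~Fournier-Facio and R.~Willett. The Local Lifting Property, Property FD, and stability of approximate representations. arXiv:2603.18456.

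\bibitem{kechris} A.~S. Kechris. Weak containment in the space of actions of a free group. \emph{Israel J. Math.}, 189:461--507, 2012.

\bibitem{meskin} S.~Meskin. Nonresidually finite one-relator groups. \emph{Trans. Amer. Math. Soc.}, 164:105--114, 1972.

\bibitem{paris} L.~Paris. Artin monoids inject in their groups. \emph{Comment. Math. Helv.}, 77:609--637, 2002.

\bibitem{ren} X.~Ren. Periodic measures are dense in invariant measures for residually finite amenable group actions with specification. \emph{Discrete Contin. Dyn. Syst.}, 38:1657--1667, 2018.

\bibitem{serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{td} R.~D. Tucker-Drob. Weak equivalence and non-classifiability of measure preserving actions. \emph{Ergodic Theory Dynam. Systems}, 35:293--336, 2015.

\bibitem{vorobev} N.~N. Vorob'ev. Consistent families of measures and their extensions. \emph{Teor. Veroyatnost. i Primenen.}, 7(2):153--169, 1962.

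\end{thebibliography}

\end{document}
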